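\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ff}{\mathfrak F}
\newcommand{\tg}{\tilde g}
\newcommand{\sg}{\mathsf g}
\newcommand{\bu}{\bar u}
\newcommand{\tL}{\widetilde L}
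\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bP}{\mathbf S}
\newcommand{\seq}[1]{\big[\!\big[#1\big]\!\big]}

\title[Free boundary IPM with large data]{Large-Data Well-Posedness of the Free Boundary Incompressible Porous Media Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible porous media equation below a free surface, without surface tension. Latocca and Nguyen proved local well-posedness for small perturbations of a stratified density. We remove the smallness assumption, and require only the Rayleigh--Taylor condition for the full pressure. The surface may lie in $H^s(\R^d)$ and the density perturbation in $H^r$ whenever $r>\frac{d+3}{2}$ and $|s-r|\le\frac12$. The critical Besov endpoint is also allowed. The flow is continuous in the norm of the data, but nowhere locally uniformly continuous in $H^s\times H^r$.

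\noindent We also show that the range $|s-r|\le \frac12$ cannot be enlarged and that, for $s<r+\frac12$, generic data violating the Rayleigh--Taylor condition admit no solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fluid of variable density $\rho$ that seeps through a homogeneous medium under gravity is governed by the incompressible porous media (IPM) equation
\begin{equation}\label{IPM}
\p_t\rho+u\cdot\na_{x,y}\rho=0,\qquad u+\na_{x,y}p=-\rho e_y,\qquad \di u=0 .
\end{equation}
Here $(x,y)\in\R^d\times\R$, $u=(u_x,u_y)$ is the velocity, $p$ is the pressure, and all physical constants equal one.

In the plane, \eqref{IPM} is locally well-posed in $H^r$ for $r>2$ \cite{CGO} and ill-posed in $H^2$ \cite{BCM}. Linear stable stratifications are asymptotically stable \cite{El}.

If the density is constant and the fluid has a free surface, one obtains the one-phase Muskat problem. Nguyen and Pausader \cite{NP} solved it locally in $H^s(\R^d)$ for all $s>1+\frac d2$. At critical regularity, there are global solutions for periodic Lipschitz data \cite{DGN} and for small data in $\dot B^1_{\infty,1}$ \cite{Ng}. Abels, Matioc and Walker \cite{AMW} recently treated large data in $B^{1+1/p}_{p,1}(\R)$ for the planar problem with two homogeneous fluids.

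Latocca and Nguyen \cite{LN} introduced the problem with both a free surface and a variable density. They proved local well-posedness in $H^s\times H^s$, $s>\frac{d+3}2$, when the density is a small perturbation of a stratified profile and the surface satisfies a stability condition. They obtained continuity of the flow in weaker norms, and conjectured that the flow is continuous, but not uniformly continuous, in the norm of the data \cite[Remark 1.5]{LN}. Wan and Yang \cite{WY} treated large data when the surface tension is positive. Their result on the limit of zero surface tension again requires a small density perturbation.

In this paper we treat large data without surface tension, prove the conjecture of \cite{LN}, and show that our stability condition is the sharp one.

\subsection{Setting of the problem}
The fluid occupies $\Omega_{f(t)}=\{b(x)<y<f(x,t)\}$, and $\Sigma_f=\{y=f(x)\}$ has normal $N=(-\na f,1)$. In finite depth, $b=-H+b_0$ with $H>0$. In infinite depth we set $H=\infty$, $b=-\infty$ and $b_0=0$. The boundary conditions are $p=0$ and $\p_tf=u\cdot N$ on $\Sigma_f$, and there is no flux through the bottom.

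As in \cite{LN}, we write $\rho=\gamma(y)+g$ and $q=p+\Gamma(y)$, where $\Gamma(y)=\int_0^y\gamma$. We assume that $\gamma$ is smooth and that $\gamma'$ is bounded together with all its derivatives. After a modification outside the range of heights reached by the fluid, this covers the class $\mathfrak G$ of \cite{LN}. The system becomes
\begin{equation}\label{sys}
\p_tf=u\cdot N|_{\Sigma_f},\qquad \p_tg+u\cdot\na_{x,y}g+\gamma'(y)u_y=0,\qquad u=-\na_{x,y}q-ge_y .
\end{equation}
At each time $q$ is the variational solution, with $\na q\in L^2$, of $\di u=0$ with $q|_{\Sigma_f}=\Gamma(f)$ and no flux through the bottom.

To compare different domains we use the flattening of \cite{LN}, up to a vertical dilation. Let $\bS=\R^d\times(-H,0)$ and $\delta>0$, and set
\begin{equation}\label{flat}
\begin{gathered}
\cE h=\Big(1+\frac zH\Big)e^{\delta z\langle D_x\rangle}h,\qquad \sigma_b=-\frac zHe^{-\delta(z+H)\langle D_x\rangle}b_0,\qquad \sigma=\cE f+\sigma_b,\\
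\vr=z+\sigma,\qquad \ff_f(x,z)=(x,\vr(x,z)),\qquad \tg=g\circ\ff_f .
\end{gathered}
\end{equation}
By the Fourier inversion formula, $\p_z\vr$ differs from $(f-b)/H$, or from $1$ in infinite depth, by at most $C\delta\|(f,b_0)\|_{B^{1+d/2}_{2,1}}$. So if $\inf(f-b)>0$ and $\delta$ is small, then $\inf\p_z\vr>0$ and $\ff_f:\bS\to\Omega_f$ is a diffeomorphism. If moreover $f,b_0\in H^{r-1/2}$ with $r>\frac{d+3}2$, the norms $\|g\|_{H^r(\Omega_f)}$ and $\|\tg\|_{H^r(\bS)}$ are equivalent \cite[Propositions 2.9 and 2.10]{LN}. We therefore state all results in terms of $\tg$. Put
\[
X=B^{1+\frac d2}_{2,1}(\R^d)\times B^{\frac{d+3}2}_{2,1}(\bS).
\]
A \emph{solution} on $[0,T]$ is a pair $(f,\tg)\in C([0,T];X)$ with $\inf\p_z\vr>0$ that satisfies \eqref{sys}.

\subsection{Main results}
The stability condition is the positivity of the Rayleigh--Taylor function
\begin{equation}\label{RT}
\cT(f,g):=-N\cdot\na_{x,y}p\,|_{\Sigma_f}.
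\end{equation}
In terms of the Dirichlet--Neumann operator, $\cT(f,0)=\gamma(f)-G[f]\Gamma(f)$, which is the functional used in \cite{LN}. The Chemin--Lerner spaces $\tL^\mu_TH^r$ are recalled in Section \ref{sec:spaces}; one has $\tL^2_TH^r=L^2([0,T];H^r)$.

\begin{theo}\label{thm:main}
Let $d\ge1$ and
\begin{equation}\label{range}
r>\frac{d+3}2,\qquad r-\frac12\le s\le r+\frac12,\qquad \frac1\mu=r+\frac12-s,\qquad b_0\in H^{r+\frac12}(\R^d).
\end{equation}
Given $R,\mathfrak a,\mathfrak d>0$, fix $\delta$ small enough and let $\mathcal D$ be the set of data with
\[
\|f_0\|_{H^s}+\|\tg_0\|_{H^r}\le R,\qquad \cT(f_0,g_0)\ge2\mathfrak a,\qquad f_0-b\ge2\mathfrak d .
\]
There exists $T>0$ such that the following assertions hold.
\begin{enumerate}[(i)]
\item (Existence and uniqueness) Each datum in $\mathcal D$ has a unique solution on $[0,T]$. It satisfies $\cT(f,g)\ge\mathfrak a$ and $f-b\ge\mathfrak d$, and it is bounded, uniformly over $\mathcal D$, in
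\begin{equation}\label{solspace}
\Big(C([0,T];H^s(\R^d))\cap\tL^\mu_TH^{r+\frac12}(\R^d)\Big)\times C([0,T];H^r(\bS)).
\end{equation}
\item (Continuity of the flow) The solution map is continuous from $\mathcal D\subset H^s\times H^r$ to \eqref{solspace}.
\item (Lack of uniform continuity) It is not uniformly continuous on any ball contained in $\mathcal D$.
\end{enumerate}
\end{theo}

The lowest case of \eqref{range} has an endpoint version in the space $X$, which is critical for the scaling of the surface and for the Lipschitz norm of the density.

\begin{theo}\label{thm:crit}
Let $b_0\in B^{2+d/2}_{2,1}$. The set $\mathcal O=\{(f,\tg)\in X:\inf\p_z\vr>0,\ \inf\cT(f,g)>0\}$ is open in $X$. Each datum in $\mathcal O$ has, for some $T>0$, a solution in $C([0,T];\mathcal O)$ with $f\in L^1([0,T];B^{2+d/2}_{2,1})$. Moreover, every solution in $C([0,T];\mathcal O)$ has the following properties.
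\begin{enumerate}[(i)]
\item It is the only solution on $[0,T]$ with its initial datum.
\item Data that converge to its datum in $X$ eventually have solutions on $[0,T]$, and these converge to it in $C([0,T];X)$.
\item If \eqref{range} holds and its datum is in $H^s\times H^r$, then it belongs to $C([0,T];H^s\times H^r)$.
\end{enumerate}
\end{theo}

The next two theorems show that the stability condition and the range of $s$ are sharp. Call a datum \emph{solvable} if it has a solution that is bounded in $H^s\times H^r$ on some interval $[0,T]$.

\begin{theo}\label{thm:ill}
Assume \eqref{range} with $s<r+\frac12$, and consider data in $H^s\times H^r$ with $\inf\p_z\vr>0$. There is $\eps>0$ such that, if $(f_0,\tg_0)$ is solvable and $\cT(f_0,g_0)(x_0)<0$, then $f_0$ is of class $H^{s+\eps}$ near $x_0$. Consequently the solvable data form a meagre subset of the open set $\{\inf\cT<0\}$. If $\gamma(0)>0$, then $\{\inf\cT>0\}$ is exactly the interior of the set of solvable data.
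\end{theo}

\begin{theo}\label{thm:range}
Let the depth be infinite, $\gamma(0)>0$ and $r>\frac{d+3}2$.
\begin{enumerate}[(i)]
\item There are arbitrarily small $g_0\in H^r$ for which the solution with datum $(0,g_0)$ has $f\notin L^\infty([0,T];H^s)$ for all $s>r+\frac12$ and $T>0$.
\item If $\gamma'(0)\neq0$, there are arbitrarily small $f_0\in B^{r-1/2}_{2,\infty}\subset\bigcap_{s<r-1/2}H^s$ for which the solution with datum $(f_0,0)$ has $\tg(t)\notin H^r$ for almost every small $t>0$.
\end{enumerate}
\end{theo}

We add some comments on these statements.

(i) \underline{Comparison with \cite{LN}}. For $s=r$ we have $\mu=2$, so the solution has the regularity obtained in \cite[Theorem 1.4]{LN}. Since $\|\cT(f_0,g_0)-\cT(f_0,0)\|_{L^\infty}\le C(R,\mathfrak d)\|\tg_0\|_{H^r}$, the hypotheses of that theorem imply ours. For $s=r-\frac12$ the surface ranges over all $H^s$ with $s>1+\frac d2$, as in the constant density theory \cite{NP}. Uniqueness does not depend on the choice of $\delta$ in the Sobolev setting, since two solutions can be flattened with the same small $\delta$.

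(ii) \underline{The stability condition}. It does not restrict the size of $g_0$. Indeed, adding $-\Delta\Theta$ to $g_0$, with $\Theta\in C_c^\infty(\Omega_{f_0})$, adds $\p_y\Theta$ to $p$ and leaves $\cT$ unchanged. On the other hand, it can fail for positive densities. In infinite depth with $\gamma=1$, $f=0$ and $g\in C_c^\infty(\{y<0\})$, the Fourier transform gives
\[
\cT=1-\int_{-\infty}^0|D_x|e^{y|D_x|}g(\cdot,y)\,dy .
\]
The kernel of $|D_x|e^{y|D_x|}$ is positive at $x=0$, so $\cT$ is negative above a small and sufficiently heavy inclusion.

(iii) \underline{What is left open}. We do not treat $H^r$ with $r\le\frac{d+3}2$, where \cite{BCM} suggests ill-posedness. Theorem \ref{thm:ill} does not cover the endpoint $s=r+\frac12$.

\subsection{Heuristics}
To leading order, a variation $h$ of the surface obeys
\[
\p_th+u_x\cdot\na h+G[f](ah)=\text{forcing by the density},\qquad a=-\p_yp|_{\Sigma_f}=\frac{\cT(f,g)}{1+|\na f|^2}.
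\]
The part of the pressure generated by $g$ contributes to the first-order terms of this equation. In \cite{LN} it is treated as a forcing term, which is why $g$ has to be small there. When it is kept in the principal part, it only modifies $a$ and $u_x$.

A first-order parabolic equation with data in $H^s$ gives $f\in L^\mu_tH^{s+1/\mu}$, as far as the forcing allows. The forcing lies in $L^\infty_tH^{r-1/2}$, which limits $f$ to $H^{r+1/2}$. Transport of $H^r$ regularity needs $u\in L^1_tH^r$, that is, $f\in L^1_tH^{r+1/2}$. We are thus led to $s+\frac1\mu=r+\frac12$ with $1\le\mu\le\infty$, which is \eqref{range}.

\subsection{Method of proof}
We keep the flattening and the transport formulation of \cite{LN}, but we do not split the pressure and we do not paralinearize the Dirichlet--Neumann operator.

(i) \underline{A priori estimates}. We differentiate the flattened system in $x$, localize it in frequency, and test it against Alinhac's good unknown \cite{Al}. The link between this unknown and the Rayleigh--Taylor condition is well known \cite{ABZ,NP}. The resulting coercivity estimate, Lemma \ref{lem:coer}, needs only uniformly continuous coefficients and gives maximal regularity for every $\mu\in[1,\infty]$. The same lemma yields the contraction estimate in $L^2$ and, with the opposite sign, Theorem \ref{thm:ill}. That a reversed sign makes Muskat-type problems backward parabolic and ill-posed is classical \cite{SCH,EMW}.

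(ii) \underline{Construction and continuity}. We use Friedrichs approximations, and prove the estimates in Besov spaces with general weights. A weight adapted to the data gives continuity of the flow, as in \cite{KT} and in the frequency envelope method (see \cite{ABITZ}). It also makes critical data slightly subcritical, an idea used for the Muskat equation by Alazard and Q.-H. Nguyen \cite{AN}. The Littlewood--Paley tools are variants of those in \cite{BCD}.

(iii) \underline{Lack of uniform continuity}. Two nearby flows carry a concentrated bump of density to different places. This mechanism is taken from Inci's work \cite{In} on IPM in the plane. We replace his use of a smooth Lagrangian formulation by the $L^2$ contraction estimate.

\subsection{Organization of the paper}
Section \ref{sec:prelim} introduces the function spaces and three lemmas, whose proofs are in Appendix \ref{app}. Section \ref{sec:vel} contains the elliptic and coercivity estimates. A priori and contraction estimates are derived in Sections \ref{sec:apriori} and \ref{sec:contr}. Well-posedness is proved in Section \ref{sec:lwp}, and the negative results in Section \ref{sec:sharp}.

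\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item We set $n=d+1$. On $\bS$, $\na=\na_{x,z}$, and vector fields are written $Z=(Z_x,Z_z)$.
\item $\|\cdot\|$ is the $L^2$ norm in space and $\|\cdot\|_\infty$ is the supremum norm. In estimates involving time norms, the supremum is also taken in time.
\item Fix a radial cutoff $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j=\varphi(2^{-j}D_x)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. These act in $x$ only. Their analogues in all $n$ variables are $\bP_j$ and $\bD_j$.
\item $\osc_j(u)=\sup\{|u(\mathbf x)-u(\mathbf x')|:|\mathbf x-\mathbf x'|\le2^{-j}\}$.
\item $E$ is Seeley's extension operator \cite{Se} from $\bS$ to $\R^n$. For $z>0$ it has the form $Eu=\sum_lc_l\zeta(2^lz)u(x,-2^lz)$ with a cutoff $\zeta$ and rapidly decreasing $c_l$, and similarly below the bottom. It is bounded on all $W^{l,p}$, $l\in\mathbb N$, $1\le p\le\infty$. It commutes with $\na_x$, and $\p_zEu=E_1\p_zu+E_0u$, where $E_0,E_1:H^l(\bS)\to H^l(\R^n)$ are bounded for all $l\in\mathbb N$.
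\item All constants may depend on $d,H,\delta,\gamma$ and on the indices $\alpha,\beta$ defined next.
\end{itemize}

\subsection{Function spaces}\label{sec:spaces}
A \emph{weight} is a sequence with $\omega_0=1$ and $2^\alpha\le\omega_{j+1}/\omega_j\le2^\beta$, for some $0<\alpha\le\beta$. Given a weight and $\mu,\nu\in[1,\infty]$, set for functions $a_j(t)\ge0$
\[
\seq{a_j}=\big\|\big(\omega_j\|a_j\|_{L^\mu(0,T)}\big)_{j\ge0}\big\|_{\ell^\nu}.
\]
By Young's inequality for sequences, for $L\ge0$, $l<\alpha$ and $m>\beta$,
\begin{equation}\label{young}
\seq{\textstyle\sum_{k\ge j-L}2^{l(k-j)}a_k}\le C_{L,l}\seq{a_j},\qquad \seq{\textstyle\sum_{k\le j}2^{m(k-j)}a_k}\le C_m\seq{a_j}.
\end{equation}
The Besov space $\cB$ associated with $(\omega,\nu)$ has norm $\|(\omega_j\|\Delta_ju\|)_j\|_{\ell^\nu}$ on $\R^d$, and $\|u\|_{\tL^\mu_T\cB}=\seq{\|\Delta_ju\|}$. On $\R^n$ we use $\bD_ju$ instead, and on $\bS$ we use $\bD_jEu$. The weight $2^{jr}$ gives $B^r_{2,\nu}$, which is $H^r$ for $\nu=2$. We write $\cB^\theta$ for the space with weight $2^{j\theta}\omega_j$.

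We have $\tL^\infty_T\cB\subset L^\infty_T\cB$ and $L^1_T\cB\subset\tL^1_T\cB$, the latter with equality if $\nu=1$. Estimates in $\tL^\mu_T\cB$ contain estimates in $\cB$, by taking functions independent of time.

A \emph{gauge} is a sequence with $\kappa_0=1$, $\kappa_j\le\kappa_{j+1}\le2\kappa_j$ and $\kappa_j\to\infty$. The space with weight $\kappa_j\omega_j$ is denoted by $\kappa\cB$. Given a gauge, we put
\[
\cA=\kappa B^{1+n/2}_{2,1},\qquad X_\kappa=\cA^{-1/2}(\R^d)\times\cA(\bS)\subset X .
\]

\begin{lemm}\label{lem:gauge}
If $\nu<\infty$, every compact subset of $\cB$ is bounded in $\kappa\cB$ for some gauge $\kappa$. For every gauge and every $\eta>0$,
\begin{equation}\label{interp}
\|u\|_{\tL^\mu_T\cB}\le\eta\|u\|_{\tL^\mu_T\kappa\cB}+C_\eta\|u\|_{L^\mu_TL^2}.
\end{equation}
On $\bS$ and on $\R^n$ we also have
\begin{equation}\label{supinterp}
\|u\|_\infty\le\eta\|u\|_{\cA^{-1}}+C_\eta\|u\|,\qquad \osc_j(u)\le o_{j\to\infty}(1)\,\|u\|_{\cA^{-1}},
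\end{equation}
where $C_\eta$ and the $o(1)$ depend on $\kappa$ but not on $u$.
\end{lemm}

The minimum of finitely many gauges is a gauge, so finitely many compact sets can be handled at once.

\subsection{Product and commutator estimates}
Fix an integer $m>\beta$. For $u\in L^2(\bS)$ define the $K$-functional
\[
|u|_j=\inf\big\{\|u_0\|+2^{-jm}\|u_1\|_{H^m(\bS)}:u=u_0+u_1\big\}.
\]

\begin{lemm}\label{lem:K}
Let $\cX=\tL^\mu_T\cB$.
\begin{enumerate}[(i)]
\item For $E'\in\{E,E_0,E_1\}$ and any extension $u^*$ of $u$ to $\R^n$,
\[
\|\Delta_ju\|+\|\bD_jE'u\|\les|u|_j\les\sum_k\min(1,2^{m(k-j)})\|\bD_ku^*\| .
\]
Hence $\|u\|_\cX\approx\seq{|u|_j}$ and $\|u\|_{\cX(\bS)}\les\|u^*\|_{\cX(\R^n)}$.
\item Let $F(z,u)$ be smooth with $F(z,0)=0$, all its derivatives being bounded for bounded $u$. Then
\[
|F(z,u)|_j\le C(\|u\|_\infty)|u|_j,\qquad |uv|_j\les\|u\|_\infty|v|_j+\|v\|_\infty|u|_j .
\]
The same bounds hold with $\|\cdot\|_\cX$ in place of $|\cdot|_j$, also on $\R^d$.
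\item We have $\|\cE h\|_\infty\le\|h\|_\infty$, and $\|\cE h\|_{H^l}\les\|h\|_{H^{l-1/2}}$ for $l\in\mathbb N$. If $\alpha>\frac12$, then
\[
\|\cE h\|_\cX\les\|h\|_{\tL^\mu_T\cB^{-1/2}},\qquad \|u|_{z=0}\|_{\tL^\mu_T\cB^{-1/2}}\les\|u\|_\cX .
\]
The Sobolev and Besov bounds for $\cE$ also hold for $b_0\mapsto\sigma_b$.
\end{enumerate}
\end{lemm}

We shall apply (ii) to functions that are smooth only for $\p_z\vr>0$. They are first cut off away from the region $\p_z\vr\ge1/K$ in which they are evaluated.

\begin{lemm}\label{lem:comm}
Let $a$ be bounded and uniformly continuous on $\R^d$ or $\bS$. Then
\begin{gather}
\|[S_j,a]V\|\les\osc_j(a)\|V\|,\qquad \|S_{j-4}\na_xa\|_\infty\les2^j\osc_j(a),\label{comm0}\\
\|[\Delta_j,a]V\|\les\osc_j(a)\sum_{k\ge j-3}\|\Delta_kV\|+\|S_{j-4}V\|_\infty\sum_{|k-j|\le2}\|\Delta_ka\| .\label{comm}
\end{gather}
The same holds on $\R^n$ with $\bP_j$ and $\bD_j$.
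\end{lemm}

For $j\ge4$ the last sum is unchanged if a constant is subtracted from $a$. For $j<4$ the last term vanishes.

\section{Bounds on the velocity}\label{sec:vel}

From now on, $K\ge1$ is a bound for supremum norms and $M$ is a bound for norms built on $\cA$. The constants $c_0$ and $C_0$ depend on $K$, but not on $M$ or $\kappa$. The constants $C_1$ may depend on $K$, $M$ and $\kappa$.

\subsection{Straightening of the free boundary}
Let $\cV$ be the space of functions $\phi$ on $\bS$ with $\na\phi\in L^2$ and $\phi|_{z=0}=0$. Call $Z\in L^2(\bS;\R^n)$ \emph{solenoidal} if $\int Z\cdot\na\phi=0$ for all $\phi\in\cV$. Such a field has a normal trace at $z=0$, given by
\begin{equation}\label{flux}
\langle Z_z,\phi|_{z=0}\rangle=\int_\bS Z\cdot\na\phi\quad(\phi\in H^1(\bS)),\qquad \|Z_z|_{z=0}\|_{H^{-1/2}}\les\|Z\| .
\end{equation}
Bounded Fourier multipliers in $x$ preserve $\cV$ and the class of solenoidal fields.

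Define $v\in\cV$ by $q\circ\ff_f=v+\Gamma(\sigma)$. With $u$ evaluated at $\ff_f$, set
\[
W=(\sigma,\na\sigma,\na v),\qquad U=\big(\p_z\vr\,u_x,\ u_y-\na_x\sigma\cdot u_x\big).
\]
By the chain rule, Darcy's law reads
\begin{equation}\label{darcy}
\begin{gathered}
U=\Phi(W)-\tg e_z,\qquad \Phi(W)=-A\big(\na v+\gamma(\sigma)\na\sigma\big),\\
A=\begin{pmatrix}\p_z\vr\,I_d&-\na_x\sigma\\-\na_x\sigma^{T}&(1+|\na_x\sigma|^2)/\p_z\vr\end{pmatrix}.
\end{gathered}
\end{equation}
The matrix $A$ is a symmetric positive definite function of $\na\sigma$, and $v$ is determined by the requirement that $U$ be solenoidal. System \eqref{sys} becomes
\begin{equation}\label{flatsys}
\p_tf=U_z|_{z=0},\qquad \p_t\tg+\bu\cdot\na\tg=Q,
\end{equation}
where
\begin{equation}\label{ubar}
\bu=\frac{U-\cE(U_z|_{z=0})e_z}{\p_z\vr},\qquad Q=-\gamma'(z+\sigma)\Big(U_z+\frac{\na_x\sigma\cdot U_x}{\p_z\vr}\Big).
\end{equation}
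The field $\bu$ is tangent to $\p\bS$. Along solutions $\p_t\sigma=\cE(U_z|_{z=0})$, so that
\begin{equation}\label{mass}
\p_t\p_z\vr+\di(\p_z\vr\,\bu)=0 .
\end{equation}
Finally, define $V$ and $a$ by $(\na_{x,y}q)\circ\ff_f=(V,\gamma(\sigma)-a)$. They are smooth functions of $W$. Since $p$ vanishes on $\Sigma_f$, we have $\na p=-aN$ there, and
\begin{equation}\label{Ta}
\cT(f,g)=(1+|\na f|^2)\,a|_{z=0}.
\end{equation}

\subsection{Elliptic estimates}

\begin{prop}\label{prop:ell}
Let $\|\na\sigma\|_\infty\le K$, $\p_z\vr\ge1/K$, $\|\sigma\|_\cA\le M$ and $F\in\cA^{-1}$. Let $v\in\cV$ be such that $Z=-A\na v+F$ is solenoidal. Then
\begin{equation}\label{ell0}
\|(Z,\na v)\|\le C_0\|F\|,\qquad \|(Z,\na v)\|_{\cA^{-1}}\le C_1\|F\|_{\cA^{-1}} .
\end{equation}
If the hypotheses hold uniformly for $t\in[0,T]$, then for every $\cX=\tL^\mu_T\cB$,
\begin{equation}\label{ell}
\|(Z,\na v)\|_\cX\le C_0\big(\|F\|_\cX+\|(F,\na v)\|_\infty\|\na\sigma\|_\cX\big)+C_1\|F\|_{L^\mu_TL^2}.
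\end{equation}
\end{prop}

\begin{proof}
Existence of $v$ and the first bound in \eqref{ell0} follow from the Lax--Milgram theorem. Assume first that $\sigma$ and $F$ are bounded in every $H^l$. Then so is $\na v$, by the classical method of difference quotients, and all norms below are finite.

\emph{Step 1: Tangential regularity.} The field $\Delta_jZ=-A\na\Delta_jv+\Delta_jF-[\Delta_j,A]\na v$ is solenoidal. The $L^2$ bound and Lemmas \ref{lem:K} and \ref{lem:comm} give, for $j\ge4$,
\[
\|\Delta_j(Z,\na v)\|\le C_0\Big(|F|_j+\osc_j(\na\sigma)\sum_{k\ge j-3}|\na v|_k+\|\na v\|_\infty\sum_{|k-j|\le2}|\na\sigma|_k\Big).
\]
By \eqref{supinterp}, $\osc_j(\na\sigma)\le\eta$ for $j\ge j_0(\eta,M,\kappa)$. For $j<j_0$ we use the $L^2$ bound. Thus, by \eqref{young},
\begin{equation}\label{tan}
\seq{\|\Delta_j(Z,\na v)\|}\le C_0\big(\|F\|_\cX+\eta\|\na v\|_\cX+\|\na v\|_\infty\|\na\sigma\|_\cX\big)+C_{j_0,K}\|F\|_{L^\mu_TL^2}.
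\end{equation}

\emph{Step 2: Normal regularity.} Let $Y=(\na_xv,Z_z)$. Since $\p_zY=(\na_x\p_zv,-\di_xZ_x)$, every component of $\na Y$ is a sum of $x$-derivatives of components of $(Z,\na v)$. Fix $L\ge1$ and put $Y'=S_{j-L}Y$, which vanishes for $j<L$. For $j\ge L$, Bernstein's inequality and Lemma \ref{lem:K}(i) give
\[
\|\bD_jEY'\|\les2^{-j}\|\bD_j\na EY'\|\les2^{-j}\big(|\na Y'|_j+|Y'|_j\big)\les2^{-L}|(Z,\na v)|_j .
\]
In the last step we used that $\na_xS_{j-L}$ has norm $O(2^{j-L})$ on $L^2(\bS)$ and on $H^m(\bS)$. Also $\|Y-Y'\|\le\sum_{k>j-L}\|\Delta_kY\|$. Therefore
\begin{equation}\label{nor}
\|Y\|_\cX\le C2^{-L}\|(Z,\na v)\|_\cX+C_L\seq{\|\Delta_j(Z,\na v)\|}.
\end{equation}

\emph{Step 3: Conclusion.} The last row of $Z=-A\na v+F$ can be solved for $\p_zv$. Hence $(Z,\na v)$ is a linear function of $(Y,F)$ whose coefficients are smooth in $\na\sigma$. By Lemma \ref{lem:K}(ii),
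\[
\|(Z,\na v)\|_\cX\le C_0\big(\|Y\|_\cX+\|F\|_\cX+\|(F,\na v)\|_\infty\|\na\sigma\|_\cX\big).
\]
Insert \eqref{nor} and \eqref{tan}. Choose $L$ large and then $\eta$ small, both depending only on $K$. This proves \eqref{ell}. Now use \eqref{ell} in $\cA^{-1}$, together with $\|\na v\|_\infty\le\eta\|\na v\|_{\cA^{-1}}+C_\eta\|\na v\|$. For $\eta$ small in terms of $K$ and $M$, we obtain the second bound in \eqref{ell0}.

In general, apply these estimates to $\bP_lE\sigma$ and $\bP_lEF$, which for large $l$ satisfy the hypotheses with comparable constants. The corresponding $\na v_l$ converge to $\na v$ in $L^2$, and therefore uniformly, by \eqref{ell0} and \eqref{supinterp}. Fatou's lemma concludes the proof.
\end{proof}

\begin{coro}\label{cor:lip}
Suppose that
\begin{equation}\label{bdd}
\|(f,\tg)\|_{X_\kappa}+\|b_0\|_{\cA^{1/2}}\le M,\qquad \p_z\vr\ge1/K .
\end{equation}
Then $\mathsf W=(W,U,\bu,Q)$ satisfies $\|\mathsf W\|_{\cA^{-1}}\le C_1$. For two such triples $(f_i,\tg_i,b_{0,i})$,
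\begin{equation}\label{lip}
\|\mathsf W_1-\mathsf W_2\|\le C_1\big(\|f_1-f_2\|_{H^{1/2}}+\|\tg_1-\tg_2\|+\|b_{0,1}-b_{0,2}\|_{H^{1/2}}\big).
\end{equation}
\end{coro}

\begin{proof}
Apply \eqref{ell0} with $F=-\gamma(\sigma)A\na\sigma-\tg e_z$, and use Lemma \ref{lem:K} for $\bu$ and $Q$. For \eqref{lip}, write
\begin{equation}\label{diffell}
U_1-U_2=-A_1\na(v_1-v_2)+F_1-F_2-(A_1-A_2)\na v_2
\end{equation}
and use the $L^2$ bound with $\|\na v_2\|_\infty\le C_1$. The term $\cE(U_z|_{z=0})$ in $\bu$ is controlled by \eqref{flux} and Lemma \ref{lem:K}(iii).
\end{proof}

By \eqref{supinterp}, on the set \eqref{bdd} we have uniformly
\begin{equation}\label{epsj}
\eps_j:=\osc_j(W)+2^{-j}\longrightarrow0 .
\end{equation}
On this set, $W$ and $\cT$ are also uniformly continuous from $(f,\tg,b_0)\in L^2$ to $L^\infty$. A convergent sequence in $X$ is bounded in some $X_\kappa$. So $W$ and $\cT$ depend continuously on $(f,\tg)\in X$ in the supremum norm.

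Moreover $\cA^{-1}\subset H^1(\bS)$, as $n\ge2$. Hence solutions belong to $C^1([0,T];H^{1/2}\times L^2)$, and their first derivatives in space and time are continuous. By \eqref{interp}, a pair that satisfies \eqref{flatsys} in distributions and is bounded in $H^s\times H^r$, with $\inf\p_z\vr>0$, is a solution in our sense.

\subsection{Linearization and coercivity}
For a variation $(\psi,w)$ of $(\sigma,v)$ we claim that
\begin{equation}\label{lin}
\begin{gathered}
\Phi'(W)(\psi,\na\psi,\na w)=\cL(\psi,w)-\gamma'(\sigma)\psi A\na\sigma,\\
\cL(\psi,w):=-A(\na w+a\na\psi)-\mathcal R_V\psi,\qquad \mathcal R_V\psi:=(\p_z\psi\,V,\,-V\cdot\na_x\psi).
\end{gathered}
\end{equation}
Indeed, let $\Xi=(V,\gamma(\sigma)-a)$ and $P=\p_z\vr\,(\na\ff_f)^{-1}$. Then $\Phi=-P\Xi$, $A=P(\na\ff_f)^{-T}$ and $(\na\ff_f)^T\Xi=\na v+\gamma(\sigma)\na\sigma$. Denoting variations by dots, we find $\dot P\,\Xi=\mathcal R_V\psi$ and $(\na\ff_f)^T\dot\Xi=\na w+a\na\psi+\gamma'(\sigma)\psi\na\sigma$. This gives \eqref{lin}.

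The following lemma is the key estimate of the paper.

\begin{lemm}\label{lem:coer}
Let $\|W\|_\infty\le K$, $\p_z\vr\ge1/K$ and $\chi\in C_b^\infty(\R^d)$. Suppose that, for one choice of sign, $\pm a(\cdot,0)\ge1/K$ on $\supp\chi$. Let $h\in H^{1/2}$ and $w\in\cV$ have $x$-frequencies in $\{|\xi|\ge2^{j-1}\}$, and assume that
\[
Z=\cL(\cE h,w)+F
\]
is solenoidal. Put $\Theta=\|h\|_{H^{1/2}}+\|F\|$. If $\eps_j\le c_0$, then
\begin{equation}\label{coer1}
\pm\langle Z_z,\chi^2h\rangle\le-c_0\|\chi h\|_{H^{1/2}}^2+C_0\big(\|F\|+\eps_j\Theta\big)\Theta ,
\end{equation}
where $c_0$ and $C_0$ also depend on $\chi$. If $\chi=1$ and the sign is $+$, then
\begin{equation}\label{coer2}
\langle Z_z,h\rangle\le-c_0\|h\|_{H^{1/2}}^2+C_0\|F\|\,\|h\|_{H^{1/2}} .
\end{equation}
\end{lemm}

\begin{proof}
Let $\psi=\cE h$. Testing against $w$ gives $\|\na w\|+\|Z\|\le C_0\Theta$. The condition on frequencies then gives
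\begin{equation}\label{low}
\|w\|+\|\psi\|\le C_02^{-j}\Theta,\qquad \|h\|^2\le C_02^{-j}\Theta^2 .
\end{equation}
Extend $a$ and $V$ to $\R^n$ as constants in $z$ above and below $\bS$, and apply $\bP_j$. The resulting functions satisfy
\[
|a^\flat-a|+|V^\flat-V|\le C_0\eps_j,\qquad |\na a^\flat|+|\na V^\flat|\le C_02^j\eps_j .
\]
In terms of the good unknown $\phi=w+a^\flat\psi$ we have
\[
Z=-A\na\phi-\mathcal R_{V^\flat}\psi+F',\qquad \|F'\|\le\|F\|+C_0\eps_j\Theta .
\]
Set $\zeta_0(x)=\max\big(|a^\flat(x,0)|,\frac1{2K}\big)^{-1/2}$, $\zeta=\chi\zeta_0$ and $\Psi=\zeta^2\phi$. Then $|\na\zeta_0|+|\na\zeta|\le C_02^j\eps_j$ and $\|\na\Psi\|\le C_0\Theta$. For small $\eps_j$ we have $\zeta_0^2a^\flat(\cdot,0)=\pm1$ on $\supp\chi$, so $\Psi|_{z=0}=\pm\chi^2h$. By \eqref{flux},
\begin{multline*}
\pm\langle Z_z,\chi^2h\rangle=-\int A\na(\zeta\phi)\cdot\na(\zeta\phi)+\int\phi^2A\na\zeta\cdot\na\zeta\\
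-\int\mathcal R_{V^\flat}\psi\cdot\na\Psi+\int F'\cdot\na\Psi .
\end{multline*}
The trace of $\zeta_0\zeta\phi$ is $\pm\chi h$, so $\|\chi h\|_{H^{1/2}}\le C_0(\|\na(\zeta\phi)\|+\eps_j\Theta)$. Thus the first term is at most $-c_0\|\chi h\|^2_{H^{1/2}}+C_0\eps_j^2\Theta^2$. The second is at most $C_0\eps_j^2\Theta^2$ by \eqref{low}, and the fourth is at most $C_0\|F'\|\Theta$.

In the third term we move the derivatives off $\psi$, which vanishes at the bottom. The second derivatives of $\Psi$ cancel. The boundary term is $\pm\int hV^\flat\cdot\na(\chi^2h)$, which we integrate by parts once more. The result, valid in $H^1$ by density, is
\begin{multline*}
\int\mathcal R_{V^\flat}\psi\cdot\na\Psi=\int_\bS\psi\big(\di_xV^\flat\,\p_z\Psi-\p_zV^\flat\cdot\na_x\Psi\big)\\
\pm\frac12\int_{z=0}h^2\big(V^\flat\cdot\na\chi^2-\chi^2\di_xV^\flat\big).
\end{multline*}
By \eqref{low}, this is bounded by $C_0\eps_j\Theta^2$. We have proved \eqref{coer1}.

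If $\|F\|\le\|h\|_{H^{1/2}}$, then $\Theta\le2\|h\|_{H^{1/2}}$, and \eqref{coer2} follows from \eqref{coer1} for small $\eps_j$. Otherwise \eqref{flux} gives $\langle Z_z,h\rangle\le C_0\|F\|\|h\|_{H^{1/2}}$. Since now $\|h\|^2_{H^{1/2}}\le\|F\|\|h\|_{H^{1/2}}$, this implies \eqref{coer2} with a larger $C_0$.
\end{proof}

We now check that the differentiated system has the form required by Lemma \ref{lem:coer}.

\begin{lemm}\label{lem:loc}
Assume \eqref{bdd} and $\|W\|_\infty\le K$. For $j\ge4$ and $\p=\p_{x_i}$, the solenoidal field $\Delta_j\p U$ satisfies
\[
\Delta_j\p U=\cL(\cE\Delta_j\p f,\Delta_j\p v)+F,\qquad \|F\|\le C_02^j\mathsf r_j,
\]
where
\[
\mathsf r_j=|\tg|_j+|\na\sigma_b|_j+\eps_j\sum_{k\ge j-3}2^{k-j}|W|_k .
\]
\end{lemm}

\begin{proof}
From \eqref{darcy},
\[
\Delta_j\p U=\Phi'(W)\Delta_j\p W+[\Delta_j,\Phi'(W)]\p W-\Delta_j\p\tg\,e_z .
\]
By \eqref{comm0}, \eqref{comm} and Lemma \ref{lem:K}, the commutator is bounded by $C_0\osc_j(W)\sum_{k\ge j-3}2^k|W|_k$. In the first term we use \eqref{lin} and $\sigma=\cE f+\sigma_b$. The contribution of $\sigma_b$ to $\cL$ is at most $C_02^j|\na\sigma_b|_j$. The term containing $\gamma'$ is at most $C_0\|\Delta_j\p\sigma\|\le C_0|W|_j\le C_02^j\eps_j|W|_j$.
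\end{proof}

\section{A priori estimates}\label{sec:apriori}

We prove the estimates directly for the Friedrichs approximation of \eqref{flatsys}. Let $\mathsf P$ be the Fourier projector onto a ball centered at the origin, in $\R^d$ or in $\R^n$, and let $b_0\in H^\infty$. Let $T\le1$ and let $(f,\sg)\in C^1([0,T];L^2(\R^d)\times L^2(\R^n))$ satisfy $\mathsf Pf=f$, $\mathsf P\sg=\sg$ and
\begin{equation}\label{fried}
\p_tf=\mathsf P(U_z|_{z=0}),\qquad \p_t\sg=\mathsf P\big(EQ-E\bu\cdot\na\sg\big).
\end{equation}
Here $W,U,\bu,Q$ are computed from $f$ and $\tg=\sg|_\bS$ by \eqref{darcy} and \eqref{ubar}. We assume that on $[0,T]$
\begin{gather}
\|W\|_\infty+\|\sg\|_{W^{1,\infty}}\le K,\qquad \p_z\vr\ge1/K,\qquad a|_{z=0}\ge1/K,\label{H1}\\
\|f\|_{\cA^{-1/2}}+\|\sg\|_\cA+\|b_0\|_{\cA^{1/2}}\le M .\label{H2}
\end{gather}
Corollary \ref{cor:lip} gives
\begin{equation}\label{dt}
\|\p_tf\|_{H^{1/2}}+\|\p_t\sg\|\le C_1 .
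\end{equation}
Throughout this section, $\cB$ is any space with $\alpha>1$, and
\[
1\le\mu\le\infty,\qquad \theta=\frac12-\frac1\mu .
\]
No constant depends on $\mathsf P$.

\subsection{Estimates for $f$}

\begin{prop}\label{prop:f}
We have
\begin{multline}\label{estf}
\|f\|_{\tL^\infty_T\cB^\theta}+\|f\|_{\tL^\mu_T\cB^{1/2}}+\|(W,U,\bu,Q)\|_{\tL^\mu_T\cB}\\
\le C_0\big(\|f(0)\|_{\cB^\theta}+\|\sg\|_{\tL^\mu_T\cB}\big)+C_1T^{1/\mu}\big(1+\|b_0\|_{\cB^{1/2}}\big).
\end{multline}
\end{prop}

\begin{proof}
Write $\cX=\tL^\mu_T\cB$. By Proposition \ref{prop:ell} and Lemma \ref{lem:K},
\begin{equation}\label{Wf}
\|(W,U,\bu,Q)\|_\cX\le C_0\big(\|f\|_{\tL^\mu_T\cB^{1/2}}+\|\sg\|_\cX+T^{1/\mu}\|b_0\|_{\cB^{1/2}}\big)+C_1T^{1/\mu}.
\end{equation}
The right side is finite because $f$, $\sg$ and $b_0$ are smooth.

Let $\eta\le c_0$. By \eqref{epsj}, there is $j_0\ge4$ such that $\eps_j\le\eta$ for $j\ge j_0$. Since $\mathsf Pf=f$,
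\[
\frac12\frac d{dt}\|\Delta_j\na f\|^2=\sum_i\langle\Delta_j\p_{x_i}U_z,\Delta_j\p_{x_i}f\rangle .
\]
Set $y_j=2^{-j}\|\Delta_j\na f\|\approx\|\Delta_jf\|$. Lemma \ref{lem:loc} and \eqref{coer2} give
\[
y_j'+c_02^jy_j\le C_02^{j/2}\mathsf r_j\qquad(j\ge j_0).
\]
Duhamel's formula and Young's inequality in time yield
\[
2^{j\theta}\|y_j\|_{L^\infty(0,T)}+2^{j/2}\|y_j\|_{L^\mu(0,T)}\le C_0\big(2^{j\theta}y_j(0)+\|\mathsf r_j\|_{L^\mu(0,T)}\big).
\]
We multiply by $\omega_j$ and take the $\ell^\nu$ norm, using \eqref{young} with $l=1<\alpha$. For $j<j_0$ we use instead $\|\Delta_jf(t)\|\le\|\Delta_jf(0)\|+C_1t\le C_1$. We obtain
\begin{multline*}
\|f\|_{\tL^\infty_T\cB^\theta}+\|f\|_{\tL^\mu_T\cB^{1/2}}\\
\le C_0\big(\|f(0)\|_{\cB^\theta}+\|\sg\|_\cX+T^{1/\mu}\|b_0\|_{\cB^{1/2}}+\eta\|W\|_\cX\big)+C_{j_0}C_1T^{1/\mu}.
\end{multline*}
For $\eta$ small in terms of $K$, the term $\eta\|W\|_\cX$ is absorbed by means of \eqref{Wf}.
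\end{proof}

\subsection{Estimates for $g$}
Let $\Lambda(t)=\|\bu(t)\|_{W^{1,\infty}}$. By \eqref{supinterp} and Corollary \ref{cor:lip}, for every $\eta>0$,
\begin{equation}\label{Lam}
\int_0^T\Lambda\le\eta\|\bu\|_{L^1_T\cA}+C_\eta C_1T .
\end{equation}

\begin{prop}\label{prop:g}
For $t\le T$,
\begin{equation}\label{estg}
\|\sg\|_{\tL^\infty_t\cB}\le\|\sg(0)\|_\cB+C\int_0^t\Lambda\|\sg\|_\cB+C_0\|(\bu,Q)\|_{\tL^1_t\cB}.
\end{equation}
\end{prop}

\begin{proof}
Apply $\bD_j$ to the second equation in \eqref{fried} and pair it with $\bD_j\sg$. The projector disappears. Integration by parts and \eqref{comm} give
\begin{equation}\label{block}
\Big|\frac d{dt}\|\bD_j\sg\|\Big|\les\Lambda\sum_{k\ge j-3}2^{k-j}\|\bD_k\sg\|+\|\na\sg\|_\infty\sum_{|k-j|\le2}\|\bD_kE\bu\|+\|\bD_jEQ\| .
\end{equation}
Integrate in time, and use \eqref{young} and Minkowski's inequality.
\end{proof}

\begin{coro}\label{cor:ap}
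With $\mathcal N=1+\|f(0)\|_{\cB^\theta}+\|\sg(0)\|_\cB+\|b_0\|_{\cB^{1/2}}$, we have
\begin{gather}
\|f\|_{\tL^\infty_T\cB^\theta}+\|f\|_{\tL^\mu_T\cB^{1/2}}+\|\sg\|_{\tL^\infty_T\cB}\le C_1\mathcal N,\label{ap1}\\
\|\bu\|_{\tL^1_t\cB}\le C_1\big(\|f(0)\|_{\cB^{-1/2}}+t\mathcal N\big)\qquad(t\le T).\label{ap2}
\end{gather}
\end{coro}

\begin{proof}
Estimate \eqref{estf} with $\cB=\cA$ and $\mu=1$ gives $\int_0^T\Lambda\le C_1$. For general $\cB$, insert \eqref{estf} with $\mu=1$ into \eqref{estg}. As $\theta\ge-\frac12$, we get
\[
\|\sg\|_{\tL^\infty_t\cB}\le C_1\mathcal N+C_0\int_0^t(1+\Lambda)\|\sg\|_\cB .
\]
Gr\"onwall's lemma bounds $\sg$. The other bounds then follow from \eqref{estf}.
\end{proof}

\section{Contraction estimates}\label{sec:contr}

\begin{prop}\label{prop:contr}
Let $(f_1,\tg_1)$ and $(f_2,\tg_2)$ be solutions on $[0,T]$ with the same bottom, both satisfying \eqref{bdd}. Assume that the first one satisfies $a_1|_{z=0}\ge1/K$. Denote differences by $f=f_1-f_2$, $\bu=\bu_1-\bu_2$, and so on. Then
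\begin{equation}\label{contr}
\|(f,\tg)\|_{L^\infty_TL^2}+\|f\|_{L^2_TH^{1/2}}+\|(\bu,Q)\|_{L^2_TL^2}\le C\big(\|f(0)\|+\|\tg(0)\|\big),
\end{equation}
where $C$ depends on $K,M,\kappa$ and $T$.
\end{prop}

\begin{proof}
All constants in this proof may depend on $K,M,\kappa$. Put
\[
\mathsf N=\|f\|+\|\tg\|,\qquad \mathsf D=\|f\|_{H^{1/2}}+\|\tg\| .
\]
By \eqref{lip}, $\|(W,U,\bu,Q)\|\le C\mathsf D\le C$. As $f$ is bounded in $H^1$, we have $\mathsf D\le\eta+C_\eta\mathsf N$ for every $\eta>0$. Together with \eqref{supinterp}, this gives $\|W\|_\infty\le\eta+C_\eta\mathsf N$.

\emph{Step 1: Estimates for $f$.} Let $\cL_1$ and $\eps_j$ be associated with $W_1$. By Taylor's formula and \eqref{lin},
\[
U=\cL_1(\cE f,v)+F,\qquad \|F\|\le C\big(\mathsf N+\|W\|_\infty\|W\|\big)\le C\eta\mathsf D+C_\eta\mathsf N .
\]
Apply $1-S_j$. By \eqref{comm0}, the commutator with the coefficients of $\cL_1$ is at most $C\eps_j\mathsf D$. For large $j$, \eqref{coer2} applied to $h=(1-S_j)f$ gives
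\[
\frac d{dt}\|h\|^2\le-c\|h\|_{H^{1/2}}^2+C(\eps_j+\eta)\mathsf D^2+C_\eta\mathsf D\mathsf N .
\]
Moreover $\|h\|^2_{H^{1/2}}\ge\frac12\mathsf D^2-C_j\mathsf N^2$, and $\frac d{dt}\|S_jf\|^2\le C_j\mathsf D\mathsf N$ by \eqref{flux}.

\emph{Step 2: Estimates for $g$.} We have $(\p_t+\bu_1\cdot\na)\tg=Q-\bu\cdot\na\tg_2$, and $\na\tg_2$ is bounded. Since $\bu_1$ is tangent to $\p\bS$, identity \eqref{mass} gives
\[
\frac d{dt}\int\p_z\vr_1\,\tg^2=2\int\p_z\vr_1\,\tg\,(Q-\bu\cdot\na\tg_2)\le C\mathsf D\mathsf N .
\]
The integration by parts is legitimate because $\p_z\vr_1\bu_1$ and $\tg$ lie in $H^1\cap L^\infty$.

The quantity $\mathsf E=\|h\|^2+\|S_jf\|^2+\int\p_z\vr_1\tg^2$ is comparable to $\mathsf N^2$. Fix $j$ large and $\eta$ small. Adding the three differential inequalities and using Young's inequality, we find $\mathsf E'+c\mathsf D^2\le C\mathsf E$. This implies \eqref{contr}.
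\end{proof}

\section{Local well-posedness}\label{sec:lwp}

\begin{prop}\label{prop:exist}
Let $\kappa$ be a gauge and $R\ge1$. There are $T\in(0,1]$, $K$ and $M$ such that every datum with
\[
\|(f_0,\tg_0)\|_{X_\kappa}+\|b_0\|_{\cA^{1/2}}\le R,\qquad \p_z\vr\ge1/R,\qquad \cT(f_0,g_0)\ge1/R
\]
has a solution on $[0,T]$ with the following properties. It satisfies \eqref{bdd} and $a|_{z=0}\ge1/K$. For every $\eta>0$,
\begin{equation}\label{Wt}
\|W(t)-W(0)\|_\infty\le\eta+C_\eta t ,
\end{equation}
with $C_\eta$ depending on $(\eta,R,\kappa)$. Finally, \eqref{ap1} and \eqref{ap2} hold with $\tg$ in place of $\sg$, for every $\mu$ and every $\cB$ with $\alpha>1$ such that $\mathcal N<\infty$.
\end{prop}

\subsection{Approximate solutions and uniform estimates}
Let $\mathsf P_k$ be the projector onto $\{|\xi|\le k\}$. Consider \eqref{fried} with $\mathsf P=\mathsf P_k$, bottom $\mathsf P_kb_0$ and data $(\mathsf P_kf_0,\mathsf P_kE\tg_0)$. These converge to $b_0$, $f_0$ and $E\tg_0$ in $\cA^{1/2}$, $\cA^{-1/2}$ and $\cA$. By Corollary \ref{cor:lip} and \eqref{Ta}, there is $K=K(R,\kappa)$ such that, for all large $k$, \eqref{H1} holds at $t=0$ with $K/2$ in place of $K$.

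On the range of $\mathsf P_k$ all our norms are equivalent. By Corollary \ref{cor:lip}, the right side of \eqref{fried} is bounded and Lipschitz in $L^2$ on bounded subsets of $\{\p_z\vr\ge1/K'\}$, for any $K'$. Thus \eqref{fried} has a $C^1$ solution, which can be continued as long as \eqref{H1} and \eqref{H2} hold.

Suppose that they hold on $[0,T]$, with $M$ to be chosen. Estimate \eqref{estf} with $\cB=\cA$ and $\mu=1$ gives
\[
\|f\|_{L^\infty_T\cA^{-1/2}}+\|(\bu,Q)\|_{L^1_T\cA}\le C_0R+C_1T .
\]
Insert this into \eqref{Lam} and \eqref{estg}. We find that the left side of \eqref{H2} is at most
\[
C_0R+C_0\eta MR+C_\eta C_1T .
\]
Recall that $C_0$ does not depend on $M$. Choose $M=4C_0R$ and $\eta=1/(4C_0R)$. The bound is then at most $\frac34M$ if $T\le T_1(R,\kappa)$.

Next, \eqref{dt}, \eqref{lip} and \eqref{supinterp} give
\begin{equation}\label{equi}
\|W(t)-W(t')\|_\infty+\|\sg(t)-\sg(t')\|_{W^{1,\infty}}\le\eta+C_\eta C_1|t-t'|\qquad(\eta>0).
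\end{equation}
So the inequalities \eqref{H1} are strict if $T\le T_2(R,\kappa)$. By continuity in time, the approximate solutions $(f_k,\sg_k)$ exist and satisfy \eqref{H1} and \eqref{H2} on $[0,T]$, where $T=\min(1,T_1,T_2)$. Corollary \ref{cor:ap} applies to them uniformly in $k$.

\subsection{Passing to the limit}
The functions $W_k$, $\sg_k$ and $\na\sg_k$ are bounded and equicontinuous, by \eqref{supinterp} and \eqref{equi}. Along a subsequence they converge locally uniformly, up to the boundary, to limits $W$, $\sg$ and $\na\sg$. Since they are bounded in $L^2$, they also converge weakly in $L^2$ for each $t$.

Likewise $f_k(t)=\sigma_k(t)|_{z=0}$ converges weakly in $H^{1/2}$ to some $f(t)$, and $v_k(t)$ converges weakly in $\cV$. Hence $W=(\sigma,\na\sigma,\na v)$ with $\sigma=\cE f+\sigma_b$ and $v\in\cV$. The fields $U_k$ converge, locally uniformly and weakly, to $U=\Phi(W)-\tg e_z$, where $\tg=\sg|_\bS$. This field is solenoidal, so $W$ and $U$ are those associated with $(f,\tg)$.

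By \eqref{flux}, the traces $(U_k)_z|_{z=0}$ converge weakly. A product of a bounded, locally uniformly convergent sequence and a weakly convergent one converges weakly in $L^2$. Therefore $\bu_k$, $Q_k$ and $E\bu_k\cdot\na\sg_k$ converge weakly to the expected limits for each $t$. We pass to the limit in the time-integrated form of \eqref{fried} and restrict to $\bS$. This gives \eqref{flatsys}.

The bounds pass to the limit by Fatou's lemma, since $\mathsf P_k$ does not increase any of the norms in $\mathcal N$. The limit is bounded in $X_\kappa$ and Lipschitz in time with values in $L^2$, so it belongs to $C([0,T];X)$ by \eqref{interp}. Proposition \ref{prop:exist} is proved. \qed

\subsection{Continuity in time, uniqueness, and continuity of the flow}
Two solutions on $[0,T]$ have compact trajectories in $X$. By Lemma \ref{lem:gauge}, they satisfy \eqref{bdd} for a common gauge. If they have the same datum and one of them has $\inf\cT>0$, then they coincide by Proposition \ref{prop:contr}. This proves the uniqueness statements.

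\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Take $\kappa_j=2^{j\eps}$ with $0<\eps<\min(1,r-1-\frac n2)$. Then $\mathcal D$ is bounded in $X_\kappa$ and $b_0\in\cA^{1/2}$. Proposition \ref{prop:exist} gives a common time $T$. By \eqref{Wt}, we can reduce $T$ so that $\cT\ge\mathfrak a$ and $f-b\ge\mathfrak d$. Estimate \eqref{ap1} with $\cB=H^r$ and $\theta=s-r$ gives the uniform bounds.

Let $\mathcal K\subset\mathcal D$ be compact. Choose a gauge $\kappa'$ such that $\mathcal K$ is bounded in $\kappa'H^s\times\kappa'H^r$ and $b_0\in\kappa'H^{r+1/2}$. By \eqref{ap1} with $\cB=\kappa'H^r$, the solutions issued from $\mathcal K$ are bounded in
\[
\big(\tL^\infty_T\kappa'H^s\cap\tL^\mu_T\kappa'H^{r+1/2}\big)\times\tL^\infty_T\kappa'H^r .
\]
In $L^2$ they are Lipschitz in time, and Lipschitz with respect to the data by \eqref{contr}. By \eqref{interp}, they belong to \eqref{solspace} and depend continuously on the datum in $\mathcal K$. Taking for $\mathcal K$ a convergent sequence together with its limit gives (ii).
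\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The set $\mathcal O$ is open because $W$ depends continuously on $(f,\tg)$. A compact set $\mathcal K\subset\mathcal O$ satisfies the hypotheses of Proposition \ref{prop:exist} for some $\kappa$ and $R$. So its elements have solutions on a common interval $[0,T_{\mathcal K}]$. By \eqref{contr} and \eqref{interp}, these depend continuously on the datum in $\mathcal K$, with values in $C([0,T_{\mathcal K}];X)$. The $L^1$ bound for $f$ is \eqref{ap1} with $\cB=\cA$ and $\mu=1$.

We claim that for each compact $\mathcal K\subset\mathcal O$ there is $\tau>0$ with the following property: whenever $\mathsf u_k\to\mathsf u\in\mathcal K$, the solutions issued from $\mathsf u_k$ eventually exist on $[0,\tau]$ and converge there to the one issued from $\mathsf u$. If not, for each $l$ there is a sequence $\mathsf u^l_k\to\mathsf u^l\in\mathcal K$ for which this fails with $\tau=1/l$. After discarding finitely many terms, we may assume that $\mathsf u^l_k\in\mathcal O$ and $\|\mathsf u^l_k-\mathsf u^l\|_X\le1/l$ for all $k$. The union $\mathcal K'$ of $\mathcal K$ and all these sequences is a compact subset of $\mathcal O$. We get a contradiction as soon as $1/l<T_{\mathcal K'}$.

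Now let $\mathcal K$ be the trajectory of the given solution. Applying the claim finitely many times proves (ii). For (iii), apply Proposition \ref{prop:exist} on successive intervals of length $T_{\mathcal K}$, with $\cB=\kappa'H^r$ as in the preceding proof, and use uniqueness.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:main}(iii)}
Let $(f_0,\tg_0)$ be the center of a ball of radius $2\eta$ contained in $\mathcal D$. Fix $0\ne w\in C_c^\infty(\bS)$, and let $\eps>0$ satisfy $\eps\|w\|_{H^r}<\eta$. The constants $c,C$ below do not depend on $\eps$, $\lambda$ or $t$. By \eqref{ap2} with $\cB=\cA$, the fields $\bu$ of all solutions issued from $\mathcal D$ are bounded in $L^1_TW^{1,\infty}$. Being tangent to $\p\bS$, they generate uniformly bi-Lipschitz flows on $\bS$.

\emph{Step 1: Two distinct flows.} For $i=0,1$, let $(f^i,\tg^i)$ be the solution with datum $(f_0,\tg_0+i\eps w)$, and let $\mathsf X^i_t$ be the flow of $\bu^i$. We have $\bu^0(0)\neq\bu^1(0)$. Otherwise, since $\bu_x=-(\na_xq)\circ\ff_f$, the difference $q'$ of the initial pressures would satisfy $\na_xq'=0$. But $\Delta q'=-\eps\p_y(w\circ\ff_{f_0}^{-1})$, so $\na_x\p_y(w\circ\ff_{f_0}^{-1})=0$. This is impossible for a nonzero function with compact support. Hence there is $\mathbf x_0\in\bS$ such that
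\begin{equation}\label{sep}
\mathsf X^0_t(\mathbf x_0)\ne\mathsf X^1_t(\mathbf x_0)\quad\text{for all sufficiently small }t>0 .
\end{equation}

\emph{Step 2: Adding a bump.} Let $k_\lambda=\lambda^{n/2-r}\phi(\lambda(\cdot-\mathbf x_0))$, where $0\ne\phi\in C_c^\infty(\R^n)$ is so small that $\|k_\lambda\|_{H^r}<\eta$ for large $\lambda$. Then $\|k_\lambda\|=c\lambda^{-r}$. Let $(f^i_\lambda,\tg^i_\lambda)$ be the solution with datum $(f_0,\tg_0+i\eps w+k_\lambda)$. Let $k^i_\lambda(t)$ be $k_\lambda$ transported by the flow of $\bu^i_\lambda$. The error $e^i_\lambda=\tg^i_\lambda-\tg^i-k^i_\lambda$ vanishes at $t=0$ and solves
\[
(\p_t+\bu^i_\lambda\cdot\na)e^i_\lambda=Q^i_\lambda-Q^i-(\bu^i_\lambda-\bu^i)\cdot\na\tg^i .
\]
By \eqref{contr}, the right side is $O(\lambda^{-r})$ in $L^2_TL^2$. Therefore $\|e^i_\lambda(t)\|\le C\sqrt t\,\lambda^{-r}$.

By \eqref{contr} and \eqref{supinterp}, $\bu^i_\lambda\to\bu^i$ in $L^1_TL^\infty$ as $\lambda\to\infty$, so the flows converge uniformly. Fix $t$ as in \eqref{sep}. For large $\lambda$, the functions $k^0_\lambda(t)$ and $k^1_\lambda(t)$ have disjoint supports, of measure at most $C\lambda^{-n}$. Their difference $\zeta$ thus satisfies
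\[
\|\zeta\|\ge c\lambda^{-r},\qquad \|\zeta\|_{L^1}\le C\lambda^{-n/2}\|\zeta\| .
\]

\emph{Step 3: Conclusion.} Take $\lambda=L2^j$ with a large constant $L$. By Bernstein's inequality, $\|\bP_jE\zeta\|\le CL^{-n/2}\|\zeta\|\le\frac12\|\zeta\|$. Apply $(1-\bP_j)E$ to the identity
\[
\tg^0_\lambda-\tg^1_\lambda=\zeta+(\tg^0-\tg^1)+(e^0_\lambda-e^1_\lambda)
\]
at time $t$. The second term on the right contributes $o(\lambda^{-r})$ in $L^2$, because it is a fixed element of $H^r$. We obtain
\[
\liminf_{j\to\infty}\|\tg^0_\lambda(t)-\tg^1_\lambda(t)\|_{H^r}\ge c-C\sqrt t\ge\frac c2
\]
if $t$ was chosen small enough. The two data lie in the ball and differ by $\eps w$, and $\eps$ is arbitrarily small. \qed

\subsection{Proof of Theorem \ref{thm:ill}}
\emph{Step 1: Backward smoothing.} Fix $\eps>0$ with $3\eps<\min(1,s-1-\frac d2,r+\frac12-s)$. Consider a solution bounded in $H^s\times H^r$ on $[0,T]$, with $\cT(f_0,g_0)(x_0)<0$. Recall that $W$ is continuous in time in the supremum norm. After reducing $T$, there are $K$ and $\chi\in C_c^\infty(\R^d)$, equal to $1$ near $x_0$, such that $a|_{z=0}\le-1/K$ on $\supp\chi\times[0,T]$.

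By Proposition \ref{prop:ell}, $W$ is bounded in $H^{s-1/2}(\bS)$. This space embeds in $C^{3\eps}$, and $s-\frac12>1$. With the notation of Lemma \ref{lem:loc}, we therefore have
\[
\eps_j\les2^{-3\eps j},\qquad \mathsf r_j\les2^{-j(s-\frac12+3\eps)} .
\]
Let $h=\Delta_j\p_{x_i}f$. In Lemma \ref{lem:coer} we then have $\Theta\les2^{j(\frac32-s)}$ and $\|F\|\les2^{j(\frac32-s-3\eps)}$. For large $j$, \eqref{coer1} with the minus sign gives
\[
\frac d{dt}\|\chi h\|^2\ge c\|\chi h\|_{H^{1/2}}^2-C2^{j(3-2s-3\eps)} .
\]
Since $S_{j-3}h=0$, \eqref{comm0} gives $\|S_{j-3}(\chi h)\|\les2^{-j}\|h\|$. Hence $\|\chi h\|^2_{H^{1/2}}\ge c2^j\|\chi h\|^2-C2^{-j}\|h\|^2$, and
\[
\frac d{dt}\|\chi h\|^2\ge c2^j\|\chi h\|^2-C2^{j(3-2s-3\eps)} .
\]
Integrating backward from $T$ to $0$, we get
\[
\|\chi h(0)\|^2\les e^{-c2^jT}+2^{j(2-2s-3\eps)} .
\]
By \eqref{comm}, $\|[\Delta_j,\chi]\na f_0\|\les2^{-js}$. Thus $\|\Delta_j(\chi\na f_0)\|\les2^{-j(s-1+3\eps/2)}$, and $f_0$ is of class $H^{s+\eps}$ near $x_0$.

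\emph{Step 2: Generic non-existence.} Let $(\chi_l)$ be a countable family of nonzero cutoffs such that every ball contains the support of one of them. Each set $\{\|\chi_lf_0\|_{H^{s+\eps}}\le m\}$, with $l,m\in\mathbb N$, is closed and has empty interior in $H^s\times H^r$. By Step 1, these sets cover the solvable data in the open set $\{\inf\cT<0\}$. So the solvable data are meagre there. By Baire's theorem, the non-solvable data are dense in this open set.

\emph{Step 3: The borderline case.} The set $\{\inf\cT>0\}$ is open, and it consists of solvable data by Proposition \ref{prop:exist}. It remains to show that, if $\gamma(0)>0$, every datum with $\inf\cT=0$ is a limit of data with $\inf\cT<0$. As $W$ tends to zero at infinity, $\cT$ tends to $\gamma(0)$. So $\cT(x_0)=0$ at some point $x_0$.

Choose a cutoff $\chi\ge0$ with $\chi(x_0)=1$, and $y_0$ with $b<y_0<f_0$ on $\supp\chi$. Let $g'=\chi(x)\zeta(y)$, where $\zeta$ is smooth, $\zeta=0$ for $y\le y_0$, and $\zeta'>0$ for $y>y_0$. Adding $g'$ to $g_0$ adds to the pressure the function $p'$ which vanishes on $\Sigma_{f_0}$ and satisfies
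\[
\int_{\Omega_{f_0}}\na p'\cdot\na\phi=\int_{\Omega_{f_0}}\chi\zeta'\phi
\]
for all $\phi$ of finite energy vanishing on $\Sigma_{f_0}$. Taking $\phi=\min(p',0)$ shows that $p'\ge0$. As $p'$ is superharmonic and not identically zero, it is positive.

Both $\na f_0$ and $\na p'$ are H\"older continuous. Hopf's lemma holds for positive superharmonic functions in domains with H\"older continuous normal (see \cite{ApN}), so $N\cdot\na p'<0$ on $\Sigma_{f_0}$. Therefore $\cT(f_0,g_0-\eta g')(x_0)<0$ for every $\eta>0$. \qed

\subsection{Proof of Theorem \ref{thm:range}}
Since $\cT(0,0)=\gamma(0)>0$, Proposition \ref{prop:exist} applies uniformly to all the small data used below.

\emph{Proof of (i).} Choose a small $\phi\in H^{r+3/2}(\R^d)$ that belongs to no $H^{r+3/2+\eps}$ with $\eps>0$. Let $\Theta=\chi(y\langle D_x\rangle)\phi$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\Theta\in H^{r+2}(\{y<0\})$. Take $f_0=0$ and $g_0=-\Delta\Theta\in H^r$. The initial pressure is $q=\p_y\Theta$, so $\p_tf(0)=\Delta_x\phi$.

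By Theorem \ref{thm:main}, the solution is bounded in $H^{r+1/2}\times H^r$. Proposition \ref{prop:ell} and Lemma \ref{lem:K} show that $W,U,\bu,Q$ are bounded in $H^r$. By \eqref{flatsys}, $(\sigma,\na\sigma,\tg)$ is then Lipschitz in time with values in the algebra $H^{r-1}(\bS)$. Applying Proposition \ref{prop:ell} to \eqref{diffell} gives $\|U(t)-U(0)\|_{H^{r-1}}\le Ct$. Taking traces and integrating in time, we find
\[
\|\Delta_j\p_tf(0)\|\le t^{-1}\|\Delta_jf(t)\|+Ct\,2^{j(\frac32-r)} .
\]
Suppose that $f$ is bounded in $H^{r+1/2+2\eps}$ near $t=0$. The choice $t=2^{-j(1+\eps)}$ gives $\Delta_x\phi\in B^{r-1/2+\eps}_{2,\infty}$, a contradiction.

\emph{Proof of (ii).} Let $\cB=B^r_{2,\infty}$ and $\hat\phi(\xi)=\langle\xi\rangle^{-r+\frac12-\frac d2}$, so that $\|\Delta_j\phi\|\approx2^{-j(r-1/2)}$. Take $f_0=\eps\phi$ and $g_0=0$. The constants below do not depend on $\eps$. We work on the time interval $[0,\eps]$. By \eqref{ap2},
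\[
\|\bu\|_{\tL^1_\eps\cB}+\int_0^\eps\Lambda\le C\eps .
\]
The surface density $\vartheta=\gamma(f)-\gamma(0)+\tg|_{z=0}$ is bounded in $\cB^{-1/2}$ by \eqref{ap1}. It solves
\[
\p_t\vartheta+\bu_x|_{z=0}\cdot\na\vartheta=0,\qquad \vartheta(0)=\eps\gamma'(0)\phi+O(\eps^2)\quad\text{in }\cB^{-1/2}.
\]
In particular $\|\na\vartheta\|_\infty\le C\eps$. The analogue of \eqref{block} on $\R^d$ and the trace estimate give
\[
2^{j(r-\frac12)}\Big|\|\Delta_j\vartheta(t)\|-\|\Delta_j\vartheta(0)\|\Big|\le C\eps\|\vartheta\|_{L^\infty_\eps\cB^{-1/2}}+C\eps^2 .
\]
For small $\eps$, this implies first that $\|\vartheta\|_{L^\infty_\eps\cB^{-1/2}}\le C\eps$. It then implies $\|\Delta_j\vartheta(t)\|\ge c\eps2^{-j(r-1/2)}$ for all $j$. So $\vartheta(t)\notin H^{r-1/2}$ for every $t\le\eps$.

On the other hand, $f\in\tL^1_\eps\cB^{1/2}\subset L^1_\eps H^r$ by \eqref{ap1}. For almost every $t\le\eps$ we therefore have $\tg(t)|_{z=0}\notin H^{r-1/2}$, and hence $\tg(t)\notin H^r(\bS)$. \qed

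\appendix

\section{Tools in Littlewood--Paley theory}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
On a compact set the tails of the norm tend to zero uniformly. Choose $0=j_0<j_1<\dots$ such that, for $l\ge1$, the tail from $j_l$ on is at most $4^{-l}$. Set $\kappa_j=2^l$ for $j_l\le j<j_{l+1}$. This gives the first assertion.

For \eqref{interp}, separate the indices with $\kappa_j\ge1/\eta$ from the finitely many others. The first bound in \eqref{supinterp} follows from \eqref{interp} and $B^{n/2}_{2,1}\subset L^\infty$. Finally, Bernstein's inequality gives
\[
\osc_j(u)\les\sum_k\min(1,2^{k-j})2^{kn/2}\|\bD_kEu\|\le\|u\|_{\cA^{-1}}\sup_k\frac{\min(1,2^{k-j})}{\kappa_k},
\]
and the supremum tends to zero as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
(i) The operators $\Delta_j$ and $\bD_jE'$ have norm $O(1)$ from $L^2$ to $L^2$, and norm $O(2^{-jm})$ from $H^m$ to $L^2$. This gives the first inequality. The second follows from the decomposition $u^*=(1-\bP_j)u^*+\bP_ju^*$. The statements on norms follow from \eqref{young}.

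(ii) Let $u^\flat=\bP_jEu$. Then $\|u^\flat\|_\infty\les\|u\|_\infty$. Arguing as in (i), we also have $\|u-u^\flat\|+2^{-jm}\|u^\flat\|_{H^m}\les|u|_j$. By the mean value theorem and Moser's inequality in $H^m$,
\[
\|F(z,u)-F(z,u^\flat)\|+2^{-jm}\|F(z,u^\flat)\|_{H^m}\le C(\|u\|_\infty)|u|_j .
\]
This is the first bound. For the second, apply it to the product of $u/\|u\|_\infty$ and $v/\|v\|_\infty$. The proof on $\R^d$ is the same.

(iii) For $\tau>0$, the operator $e^{-\tau\langle D_x\rangle}$ is an average of the contractions $e^{-t(1-\Delta_x)}$ of $L^\infty$, by subordination. The $H^l$ bounds follow from Plancherel's theorem. They imply
\[
|\cE\Delta_kh|_j\les\min(1,2^{m(k-j)})\,2^{-k/2}\|\Delta_kh\| ,
\]
and likewise for $\sigma_b$. Bernstein's inequality in $z$ gives $\|\Delta_j(u|_{z=0})\|\les\sum_{k\ge j-2}2^{k/2}\|\bD_kEu\|$. In both cases we conclude by \eqref{young}.
\end{proof}

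\begin{proof}[Proof of Lemma \ref{lem:comm}]
Let $\mathsf k_j$ be the kernel of $S_j$ or of $\Delta_j$. The commutator equals
\[
\int\mathsf k_j(x')\big(a(x-x')-a(x)\big)V(x-x')\,dx',
\]
and $|a(x-x')-a(x)|\le(1+2^j|x'|)\osc_j(a)$. So its operator norm on $L^2$ is $O(\osc_j(a))$. The second bound in \eqref{comm0} follows in the same way, since the kernel of $S_{j-4}\na_x$ has mean zero.

For \eqref{comm}, apply the operator bound to $V-S_{j-4}V=\sum_{k\ge j-3}\Delta_kV$. As $\Delta_jS_{j-4}=0$, the remaining part of the commutator is $\Delta_j(aS_{j-4}V)$. Only the blocks $\Delta_ka$ with $|k-j|\le2$ contribute to it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$}, arXiv:2612.15014.
\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, preprint, 2024.
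\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014).
\bibitem{AN} T. Alazard and Q.-H. Nguyen, \emph{On the Cauchy problem for the Muskat equation. II: Critical initial data}, Ann. PDE 7 (2021).
\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989).
\bibitem{ApN} D. E. Apushkinskaya and A. I. Nazarov, \emph{The normal derivative lemma and surrounding issues}, Russian Math. Surveys 77 (2022).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BCM} R. Bianchini, D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $H^2$ for the stable IPM equation}, arXiv:2410.01297.
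\bibitem{CGO} D. C\'ordoba, F. Gancedo and R. Orive, \emph{Analytical behavior of two-dimensional incompressible flow in porous media}, J. Math. Phys. 48 (2007).
\bibitem{DGN} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{El} T. M. Elgindi, \emph{On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{EMW} J. Escher, B.-V. Matioc and C. Walker, \emph{The domain of parabolicity for the Muskat problem}, Indiana Univ. Math. J. 67 (2018).
\bibitem{In} H. Inci, \emph{On the regularity of the solution map of the porous media equation}, arXiv:1712.09204.
\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).
\bibitem{LN} M. Latocca and H. Q. Nguyen, \emph{Well-posedness of the free boundary incompressible porous media equation}, arXiv:2503.19409.
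\bibitem{Ng} H. Q. Nguyen, \emph{Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$}, Adv. Math. 394 (2022).
\bibitem{NP} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964).
\bibitem{SCH} M. Siegel, R. E. Caflisch and S. Howison, \emph{Global existence, singular solutions, and ill-posedness for the Muskat problem}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{WY} L. Wan and J. Yang, \emph{On the free-boundary incompressible porous media equations with surface tension}, arXiv:2611.11818.
\end{thebibliography}

\end{document}
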